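# Monodic Branching Logics over Finite Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the monodic fragments of first-order temporal, dynamic and epistemic logics, modal operators apply only to formulae with at most one free variable. Over arbitrary domains, many of these fragments have been known to be decidable for more than twenty years. Over finite domains, corresponding results are available for linear time, but we know of none for CTL, dynamic logic or common knowledge.

In this paper we settle the finite-domain problem for all of these logics, and for every modal operator definable in the alternation-free µ-calculus with converse. Monodic satisfiability over finite domains is decidable whenever the underlying first-order fragment has a decidable finite satisfiability problem and meets simple closure conditions. For the one-variable, monadic and two-variable fragments it is 2EXPTIME-complete. A triply exponential domain always suffices in these fragments, and is sometimes necessary.

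## 1 Introduction

First-order modal and temporal logics are undecidable under very weak assumptions. The best-known way of recovering decidability is the *monodic* restriction of Hodkinson, Wolter and Zakharyaschev [15]. Introduced for linear time, it was soon extended to modal logics with transitive closure [20], common knowledge [18], branching time [16] and dynamic logic [9]. Tight complexity bounds are known for related branching temporal description logics [12].

These results allow infinitely many individuals. Often, however, the individuals are database objects or processes, and their number is unknown but finite. This changes the logic: a system that uses up one individual at every step cannot run for ever. For linear time, finite domains were treated in [15], with complexity bounds in [14, 13]. In the one-variable fragments of $\mathbf K_n$ and $\mathbf{S5}_n$ the distinction disappears, since these have the finite model property (see [1]). As far as we know, decidability over finite domains has remained open for monodic CTL, dynamic logic and common knowledge, even with a single variable.

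The difficulty is the following. Proofs for arbitrary domains record which types of individual occur in each world, and provide a separate individual for every such occurrence. With a finite domain, individuals must be reused. In a branching model they must also be allocated before it is known which branch will be taken, and one bound must serve for all branches.

We solve the problem by reducing it to a game about populations. The reduction separates the first-order and modal parts of a formula, as in the normal form of Degtyarev, Fisher and Konev [5]. It handles eventualities using annotations for two-way automata [19] and breakpoints [17]. The game is solved using the *capacity* technique of Bertrand, Dewaskar, Genest, Gimbert and Godbole [3], who studied how to synchronise a population of identical automata. Our game has different rules and objectives, so we prove the versions of their lemmas that we need.

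We define the logics in Section 2 and a normal form in Section 3. Section 4 introduces colour systems and states the two main technical theorems, which are proved in Sections 5 and 6. Decidability and complexity follow in Section 7, and Section 8 describes what remains open.

## 2 First-Order Branching Logics

A *frame* is a set of worlds with a binary relation $R_a$ for each atomic action $a$. An *action* $\alpha$ is an atomic action $a$ or its converse $a^-$, where $R_{a^-}=R_a^{-1}$ and $(a^-)^-=a$.

Formulae of the propositional µ-calculus are built from literals $p,\neg p$ and variables $X$ using $\wedge$, $\vee$, $\langle\alpha\rangle$, $[\alpha]$, $\mu X$ and $\nu X$, and have their usual semantics. We assume that each variable is bound by a unique subformula, and that it occurs in the body of that subformula. Size is the number of distinct subformulae.

**Definition 1 (Connective).** A *connective* is a closed µ-calculus formula $\theta(p_1,\dots,p_k)$ that is *alternation-free*: no subformula has both a free µ-variable and a free ν-variable.

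First-order formulae are built from atoms using $\neg$, $\wedge$, $\exists$ and the rule that forms $\theta(\phi_1,\dots,\phi_k)$ from a connective $\theta$. Constants are allowed, but equality and function symbols are not.

A *structure* consists of a frame, a non-empty domain $D$, and an interpretation over $D$ at every world. Constants are rigid. Under a given assignment, $\theta(\phi_1,\dots,\phi_k)$ is true at $w$ if $\theta$ is true at $w$ when each $p_i$ denotes the set of worlds satisfying $\phi_i$ under that assignment. A sentence is *finite-domain satisfiable* if it is true at some world of a structure with finite $D$. The frame may be infinite.

**Definition 2 (Monodic Formula).** A formula is *monodic* if each of its subformulae $\theta(\phi_1,\dots,\phi_k)$ has at most one free variable.

*Example 1.* Write $\Diamond$ and $\Box$ for $\langle a\rangle$ and $[a]$, and $\Box^*p$ for $\nu X.\,p\wedge\Box X$. The following logics translate into our language in polynomial time.

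- **CTL.** Seriality is expressed by $\Box^*\Diamond\top$. The two until operators are $\mu X.\,q\vee(p\wedge\Diamond X)$ and $\mu X.\,q\vee(p\wedge\Box X)$.
- **Dynamic logic with converse (CPDL).** The standard translation of $\langle\pi\rangle p$ uses only least fixpoints, if tests are treated as further arguments.
- **Common knowledge over $\mathbf K_n$, $\mathbf T_n$, $\mathbf{K4}_n$, $\mathbf{S4}_n$ and $\mathbf{S5}_n$.** Each agent is interpreted by a program defining the appropriate closure of an atomic action, such as $(a_i\cup a_i^-)^*$ for $\mathbf{S5}_n$. Common knowledge is interpreted by iterating the union of these programs.

*Example 2.* The sentence
$$\Box^*\bigl(\Diamond\top\wedge\exists x\,(P(x)\wedge\Box\Box^*\neg P(x))\bigr)$$
is satisfiable, but only with an infinite domain. If the inner $\Box^*$ is deleted, two individuals suffice, since they can take turns.

## 3 Normal Form

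Following [5], we divide a sentence into a classical part and simple clauses about unary predicates. Least fixpoints are represented by ranks.

**Definition 3 (Monodic Problem).** A *monodic problem* is a quadruple $\mathsf P=\langle\mathcal I,\mathcal U,\mathcal S,\mathcal E\rangle$, where

1. $\mathcal I$ and $\mathcal U$ are classical first-order sentences;
2. $\mathcal S$ is a finite set of *local*, *diamond* and *box* clauses
$$P\Rightarrow Q\vee R,\qquad P\Rightarrow\langle\alpha\rangle Q,\qquad P\Rightarrow[\alpha]Q,$$
in which $P,Q,R$ are unary predicates; and
3. $\mathcal E$ is a set of predicates occurring in $\mathcal S$, called *eventualities*.

We abbreviate $P\Rightarrow Q\vee Q$ to $P\Rightarrow Q$.

**Definition 4 (Model of a Problem).** Fix a structure. A *ranking* for an individual $d$ assigns an ordinal to every pair $(w,P)$ such that $P\in\mathcal E$ and $P(d)$ is true at $w$. A pair $(w',Q)$ *supports* $(w,P)$ if $Q(d)$ is true at $w'$ and, when both $P$ and $Q$ are eventualities, $(w',Q)$ has smaller rank than $(w,P)$.

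The structure is a *model* of $\mathsf P$ if $\mathcal I$ is true at some world, $\mathcal U$ is true at every world, and every $d$ has a ranking such that, whenever $P(d)$ is true at $w$:

- for each clause $P\Rightarrow Q\vee R$, either $(w,Q)$ or $(w,R)$ supports $(w,P)$;
- for each clause $P\Rightarrow\langle\alpha\rangle Q$, some $(w',Q)$ with $wR_\alpha w'$ supports $(w,P)$;
- for each clause $P\Rightarrow[\alpha]Q$, every $(w',Q)$ with $wR_\alpha w'$ supports $(w,P)$.

**Theorem 1 (Transformation).** From a monodic sentence $\phi$ one can compute, in polynomial time, a problem that has a model with domain $D$ if, and only if, $\phi$ is satisfiable with domain $D$.

*Proof.* Introduce a fresh unary predicate $P_\psi$ for each subformula $\psi=\theta(\phi_1,\dots,\phi_k)$ of $\phi$. For any subformula $\chi$, obtain $\overline\chi$ by replacing each outermost such $\psi$ with $P_\psi(x)$, where $x$ is its free variable, or with $\exists xP_\psi(x)$ if $\psi$ is closed. Put $\mathcal I=\overline\phi$.

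For each $\psi$, let $\theta'$ be the dual connective, equivalent to $\neg\theta$. Introduce a fresh predicate $P_\eta$ for every subformula $\eta$ of $\theta$ and, separately, of $\theta'$. Add the clauses
$$P_{\eta\vee\eta'}\Rightarrow P_\eta\vee P_{\eta'},\qquad P_{\eta\wedge\eta'}\Rightarrow P_\eta,\qquad P_{\eta\wedge\eta'}\Rightarrow P_{\eta'},$$
$$P_{\langle\alpha\rangle\eta}\Rightarrow\langle\alpha\rangle P_\eta,\qquad P_{[\alpha]\eta}\Rightarrow[\alpha]P_\eta.$$
For each fixpoint subformula $\sigma X.\eta$, add $P_{\sigma X.\eta}\Rightarrow P_\eta$ and $P_X\Rightarrow P_\eta$. Put $P_\eta$ in $\mathcal E$ when $\eta$ has a free µ-variable. Finally, let $\mathcal U$ be the conjunction, over all $\psi$, of the universal closures of
$$P_{p_i}(x)\to\overline{\phi_i},\qquad P_{\neg p_i}(x)\to\neg\overline{\phi_i},\qquad P_\psi(x)\to P_\theta(x),\qquad \neg P_\psi(x)\to P_{\theta'}(x).$$

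The clauses describe the moves of the µ-calculus evaluation game. We use two standard facts [7]. A formula is true exactly when the verifier wins this game, and she has one positional strategy that wins from all her winning positions. She loses an infinite play when the outermost variable unfolded infinitely often is a µ-variable.

A closed subformula cannot recur in a play. By alternation-freeness, a move between two open subformulae preserves the kind, µ or ν, of their free variables. Thus the verifier loses an infinite play exactly when it eventually stays in $\mathcal E$.

Given a model of $\phi$, interpret $P_\psi$ by $\psi$. Make $P_\eta(d)$ true at $w$ when the verifier wins from $(w,\eta)$ under the valuation determined by $d$. Among her winning positions in $\mathcal E$, the moves consistent with her strategy form a well-founded relation. This gives a ranking.

Conversely, take a model of the problem. Choosing supporting pairs is a strategy under which no play eventually stays in $\mathcal E$. By induction on $\psi$, this strategy is winning, so $P_\theta(d)$ implies $\psi(d)$ and $P_{\theta'}(d)$ implies $\neg\psi(d)$. Hence $P_\psi$ agrees with $\psi$, and $\phi$ holds where $\mathcal I$ does. ∎

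## 4 Colour Systems

We now replace logic by a combinatorial problem, in which finitely many individuals are coloured at every node of the binary tree.

**Definition 5 (Colour System).** A *colour system* consists of a finite set $C$ of colours, families of *initial* and *accepting* subsets of $C$, and a family of *allowed moves*. A move is a non-empty set $m\subseteq C^3$. The set of its first components is its *source*.

**Definition 6 (Solution).** Let $\Delta$ be a finite non-empty set and let $\chi:\{0,1\}^*\times\Delta\to C$. Put
$$\Gamma_v=\{\chi(v,d):d\in\Delta\},\qquad m_v=\{(\chi(v,d),\chi(v0,d),\chi(v1,d)):d\in\Delta\}.$$
We call $\chi$ a *solution with population $\Delta$* if $\Gamma_\varepsilon$ is initial, every $m_v$ is allowed, and every branch contains infinitely many nodes $v$ with $\Gamma_v$ accepting.

Every triple of $m_v$ must be used by some individual. This is what makes the size of the population matter.

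### The colour system of a problem

Fix a problem $\mathsf P$. A *type* is a set of predicates occurring in $\mathcal S$. The type of an element of a first-order structure is the set of those predicates that hold of it.

**Definition 7 (Profile; Link).** A *profile* is a type $t$ with a strict partial order $\prec$ on $t\cap\mathcal E$ that satisfies the local clauses. That is, for each clause $P\Rightarrow Q_1\vee Q_2$ with $P\in t$, some $Q_i$ belongs to $t$, and $Q_i\prec P$ if both are eventualities.

Let $(t,\prec)$ and $(t',\prec')$ be profiles, and write $Q'$ for the copy of $Q$ in the second. Consider a strict partial order $<$ on the disjoint union of $t\cap\mathcal E$ and $t'\cap\mathcal E$ whose restrictions are $\prec$ and $\prec'$. We say that $Q'$ *supports* $P$ if $Q\in t'$ and, when both are eventualities, $Q'<P$. Support of $P'$ by $Q$ is defined symmetrically. The order $<$ is an *$\alpha$-link* if

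- $Q'$ supports $P$ for every clause $P\Rightarrow[\alpha]Q$ with $P\in t$; and
- $Q$ supports $P'$ for every clause $P\Rightarrow[\alpha^-]Q$ with $P\in t'$.

The link *discharges* a clause $P\Rightarrow\langle\alpha\rangle Q$, where $P\in t$, if $Q'$ supports $P$.

The colours are a special colour $\bot$ and all tuples $(t,\prec,\kappa,B,O,z)$, where

- $(t,\prec)$ is a profile;
- $\kappa$ is a set of constants of $\mathsf P$, the *marks*;
- $B\subseteq t\cap\mathcal E$ is the set of *owed* eventualities;
- $O$ is a set of diamond clauses, those still *open*; and
- $z$ is either *world* or *copy*.

In a world colour, $O$ must consist of all diamond clauses whose left-hand side is in $t$.

**Definition 8 (Realisation).** A set $\Gamma$ of world colours *realises* a classical sentence $\Phi$ if

1. for each constant $c$, some colour in $\Gamma$ is marked with $c$, and all such colours have the same type $t_c$; and
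2. $\Phi$ has a finite model whose elements have exactly the types occurring in $\Gamma$, and in which each constant $c$ has type $t_c$.

**Definition 9 (The System $\mathfrak C_{\mathsf P}$).** The initial sets are those realising $\mathcal I\wedge\mathcal U$. The accepting sets are $\{\bot\}$ and the sets of world colours in which every $B$ is empty. There are two kinds of allowed move.

- A *stop move* consists of triples $(\gamma,\bot,\bot)$, where $\gamma=\bot$ or $O(\gamma)=\emptyset$.
- A *child move* for an action $\alpha$ of $\mathcal S$ does not involve $\bot$, and the set of its second components realises $\mathcal U$. For each of its triples $(\gamma,\gamma_0,\gamma_1)$ there must be an $\alpha$-link $<$ from the profile of $\gamma$ to that of $\gamma_0$ such that:
  1. $\gamma_0$ is a world colour with the same marks as $\gamma$;
  2. if $B$ is empty in *every* colour of the source, then $B(\gamma_0)=t(\gamma_0)\cap\mathcal E$ (a *reset*), and otherwise $B(\gamma_0)=\{Q:Q'<P\text{ for some }P\in B(\gamma)\}$;
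  3. $\gamma_1$ is the copy colour obtained from $\gamma$ by removing the discharged clauses from $O$.

Thus a world at node $w$ has its children at $w0,w10,w110,\dots$, until a stop move ends the list. If $\mathsf P$ has size $n$, there are $2^{O(n^2)}$ colours.

We can now state the two main technical results.

**Theorem 2 (Reduction).** Let $\mathsf P$ be a problem with $k$ constants.

1. If $\mathsf P$ has a model with finite domain $D$, then $\mathfrak C_{\mathsf P}$ has a solution with population $D$.
2. If $\mathfrak C_{\mathsf P}$ has a solution with population $\Delta$, then $\mathsf P$ has a model with $|\Delta|(s+k)$ individuals. Here $s$ is any bound on the sizes of models witnessing the realisations used.

**Theorem 3 (Finite Populations).** Whether a colour system with $q$ colours has a solution is decidable in time $2^{O(q^6)}$. If it has one, then it has one with at most $2^{2^{O(q^4)}}$ individuals.

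## 5 Correctness of the Reduction

This section proves Theorem 2.

### From models to solutions

Take a model with finite domain $D$, together with its rankings. For each world $u$, fix a finite list of pairs $(\alpha_1,u_1),\dots,(\alpha_r,u_r)$ with $uR_{\alpha_j}u_j$. Choose it to contain a supporting successor for every individual and every diamond clause that applies to that individual at $u$. This is possible because $D$ is finite.

Label the root of the binary tree with a world satisfying $\mathcal I$. If a node $w$ is labelled with $u$, label $w1^{j-1}0$ with $u_j$ for $1\le j\le r$. We make a child move for $\alpha_j$ at $w1^{j-1}$, and stop moves at $w1^r$ and below it.

At a node labelled $u$, the colour of $d$ records the type of $d$ at $u$, the order given by its ranks, and the constants denoting $d$. Links are also obtained by comparing ranks. We take $B=\emptyset$ at the root. Definition 9 then determines all remaining components. The first-order structures of the model witness the realisations, and every diamond clause is discharged before the stop move. Thus $\Gamma_\varepsilon$ is initial and all moves are allowed.

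A branch that reaches $\bot$ is accepted. Any other branch passes through infinitely many labelled nodes. Suppose that, from some point on, none of them is accepting. Then there are no further resets, so an individual whose set $B$ becomes empty keeps it empty. Since $D$ is finite, some individual has non-empty $B$ for ever. The largest rank in its set $B$ then decreases strictly from each labelled node to the next, which is impossible.

### From solutions to models

Take a solution $\chi$ with population $\Delta$. Each $\Gamma_v$ consists entirely of world colours, consists entirely of copy colours, or equals $\{\bot\}$. Our worlds are the nodes of the first kind. For every child move in the solution, fix a witnessing action and, for each individual, a witnessing link. If $w$ is a world and the move at $w1^j$ is a child move for $\alpha$, put $(w,w1^j0)$ in $R_\alpha$. No other edges are added, so the underlying undirected graph is a tree.

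Fix $d\in\Delta$. Consider the pairs $(w,P)$, where $P$ is an eventuality in the type of $d$ at $w$. Relate them by the union of the profile orders and link orders of $d$.

**Lemma 1.** This relation has no infinite descending sequence.

*Proof.* We first show that a descending sequence of positive length from $(w,P)$ to $(w,Q)$ implies $Q\prec P$ in the profile at $w$. We use induction on the length. A single step is immediate, and a sequence that revisits $w$ can be split. Otherwise, since the frame is a tree, its first and last intermediate pairs lie at the same neighbour $w'$ of $w$. They are equal or, by induction, ordered in the profile at $w'$. Transitivity of the link gives the claim.

An infinite descending sequence therefore visits each world only finitely often. Let $w_0$ be a visited world of least depth. After its last visit to $w_0$, the sequence moves to a child $w_1$ and stays in the subtree of $w_1$. Continuing, we obtain a path $w_0,w_1,\dots$. Let $P_0$ be the predicate at the first visit to $w_0$, and let $P_{i+1}$ be the predicate reached just after the last visit to $w_i$. By the claim and transitivity, $P_{i+1}'<P_i$ in the link from $w_i$ to $w_{i+1}$.

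The corresponding branch of the binary tree never reaches $\bot$, and sets of copy colours are not accepting. Hence infinitely many $\Gamma_{w_i}$ are accepting. After one such $w_i$, the reset puts $P_{i+1}$ in the owed set of $d$. By induction, $P_j$ is owed at $w_j$ for every $j>i$. So no later $\Gamma_{w_j}$ is accepting, a contradiction. ∎

Lemma 1 gives a ranking for $d$. Local clauses hold by the definition of a profile. Box clauses hold, in both directions along each edge, by the definition of a link. For diamond clauses, consider the branch $w1^\omega$. Since it is accepted, it contains a stop move. Every clause open at $w$ has therefore been discharged by a child of $w$.

It remains to supply the first-order structures. Put $D=\Delta\times\{1,\dots,s+k\}$, and give $(d,j)$ the types and ranks of $d$. For the $j$th constant $c_j$, choose $d_j\in\Delta$ marked with $c_j$ at the root, and interpret $c_j$ by $(d_j,j)$. Marks never change, so this element has type $t_{c_j}$ at every world.

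At a world $w$, take a model $\mathfrak A_w$ with at most $s$ elements witnessing that $\Gamma_w$ realises $\mathcal U$, or $\mathcal I\wedge\mathcal U$ if $w$ is the root. Each type occurring in $\Gamma_w$ belongs to at least $s+k$ elements of $D$. There is therefore a type-preserving surjection $h_w$ from $D$ onto $\mathfrak A_w$ that respects the constants. Interpret all predicates at $w$ by taking inverse images under $h_w$. This preserves sentences without equality, so we obtain a model of $\mathsf P$. ∎

## 6 Finite Populations

This section proves Theorem 3. We first identify what prevents a finite population from following a single branch, and show that an automaton can detect it. We then solve a game, and distribute individuals according to a winning strategy. Accumulators, the list in Lemma 3 and the even distribution of individuals come from [3].

Fix a colour system with $q$ colours. A *play* is a sequence $G_0,G_1,\dots$ of non-empty binary relations on $C$ such that the range of $G_n$ is the domain of $G_{n+1}$. Write $\Gamma_n$ for the domain of $G_n$. For $i\le n$, let $G[i,n]$ be the composition of $G_i,\dots,G_{n-1}$, with $G[i,i]$ the identity on $\Gamma_i$. The *descendants* of $b\in\Gamma_i$ at time $n$ form the set $bG[i,n]$. Every colour has a descendant at each later time, and an ancestor at each earlier time.

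**Definition 10 (Accumulator; Capacity).** An *accumulator* is a sequence of sets $T_n\subseteq\Gamma_n$, defined from some time on, such that $G_n$ maps $T_n$ into $T_{n+1}$. It has an *entry* at $n$ if some $(c,c')\in G_n$ has $c\notin T_n$ and $c'\in T_{n+1}$. A play has *finite capacity* if every accumulator has finitely many entries.

A *start* is a time $i$. It *leaks* at $n\ge i$ if, for some $b\in\Gamma_i$, the accumulator of descendants of $b$ has an entry at $n$.

*Example 3 (Example 2 contd.).* Take colours $f$ (fresh) and $u$ (used), and let $G=\{(f,f),(f,u),(u,u)\}$. In the play $G,G,\dots$, the constant accumulator $\{u\}$ has an entry at every step. If $G$ alternates with $\{(f,f),(u,f),(u,u)\}$, used individuals can be returned. Every non-empty accumulator then contains both colours within two steps, so the capacity is finite.

**Lemma 2.** A play has finite capacity if, and only if, every start leaks finitely often.

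*Proof.* One direction is immediate, since each $\Gamma_i$ is finite. Suppose that every start leaks finitely often, but that some accumulator $T$ has infinitely many entries.

For an entry $(c,c')$ at time $n$, the descendants of $c'\in\Gamma_{n+1}$ form a non-empty accumulator inside $T$, which has finitely many entries. Choose entries at times $n_1<n_2<\cdots$, with corresponding accumulators $U^1,U^2,\dots$, so that $U^j$ has no entry from time $n_{j+1}$ on.

Let $j<l$. The source of the $l$th entry is outside $T$, and hence outside $U^j$. Since $U^j$ has no further entries, $U^l$ stays disjoint from $U^j$. At a sufficiently late time we obtain $q+1$ disjoint non-empty sets of colours, a contradiction. ∎

A parity automaton accepts when the least priority emitted infinitely often is even.

**Lemma 3.** There is a deterministic parity automaton, with $2^{O(q^4)}$ states and $O(q^2)$ priorities, that accepts a play exactly when it has finite capacity.

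*Proof.* Put
$$\mathrm{Sep}(i,n)=\{(c,c')\in\Gamma_n^2:\ c\in bG[i,n]\text{ and }c'\notin bG[i,n]\text{ for some }b\in\Gamma_i\}.$$
If $i\le i'\le n$, then

- (a) $\mathrm{Sep}(i,n)\subseteq\mathrm{Sep}(i',n)$; and
- (b) if $i$ leaks at $n$, so does $i'$.

In both cases, take the path from $b$ to the colour that it reaches, and replace $b$ by the colour on that path at time $i'$.

At time $n$, the automaton stores a list $G[i_1,n],\dots,G[i_r,n]$, where $0=i_1<\dots<i_r$ and the sets $\mathrm{Sep}(i_j,n)$ increase strictly. Thus $r\le q^2+1$. Only the relations are stored, not the starts. Initially the list contains just the identity on $\Gamma_0$.

On reading $G_n$, the automaton composes each relation with $G_n$ and appends the identity on $\Gamma_{n+1}$. It then deletes every member whose set Sep equals that of its predecessor in this extended list. Let $j$ be the first position of the old list that is deleted or leaks at $n$. The automaton emits $2j$ if that position is deleted, and $2j+1$ otherwise. If there is no such position, it emits $2q^2+4$.

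Call a start *permanent* if it is never deleted. The position of a permanent start eventually stabilises, after which nothing before it is deleted. Conversely, if no position up to $j$ is deleted from some time on, then position $j$, if occupied, holds a permanent start. It follows that the automaton rejects exactly when some permanent start leaks infinitely often.

By Lemma 2, it remains to show that if all permanent starts leak finitely often, then so does every start $i$. If some permanent start is at least $i$, this follows from (b). Otherwise, let $p<i$ be the last permanent start.

Wait until $p$ has stopped leaking and all starts in $(p,i]$ have been deleted. The next start $i'$ to follow $p$ immediately in the list is greater than $i$, and is deleted at some later time $n$. Then $\mathrm{Sep}(p,n)=\mathrm{Sep}(i',n)$. By (a), this set also equals $\mathrm{Sep}(i,n)$.

Fix $b\in\Gamma_i$ and put $V=bG[i,n]$. For any $c\in V$ and $c'\in\Gamma_n\setminus V$, the equality gives a colour in $\Gamma_p$ whose descendants include $c$ but not $c'$. Its accumulator has no further entries, so $c$ and $c'$ have no common descendant. Hence the descendants of $V$ and those of $\Gamma_n\setminus V$ remain disjoint. An entry into the descendants of $b$ at a time at least $n$ would produce a common descendant. Thus $i$ does not leak from time $n$ on. ∎

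**Definition 11 (Population Game).** Builder chooses an initial set $\Gamma_0$. In round $n$, he chooses an allowed move $m$ with source $\Gamma_n$, and loses if there is none. Pathfinder then chooses a direction $e\in\{0,1\}$. This determines
$$G_n=\{(c,c_e):(c,c_0,c_1)\in m\}$$
and its range $\Gamma_{n+1}$. Builder wins if the play has finite capacity and infinitely many $\Gamma_n$ are accepting.

To obtain a parity game, run the automaton of Lemma 3 and remember the least priority it has emitted since the last accepting set. Output this priority at each accepting set, and an odd priority larger than all the others in the remaining rounds.

The resulting game has $M=2^{O(q^4)}$ positions and $O(q^2)$ priorities. A parity game with $M$ positions and $d$ priorities is positionally determined and can be solved in time $M^{O(d)}$ [7, 21]. Theorem 3 therefore follows from the next lemma.

**Lemma 4.** Builder wins if, and only if, the colour system has a solution. If he wins, there is a solution with at most $q^3(2q^3)^L$ individuals, where $L=M2^q$.

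*Proof.* Given a solution, Builder plays $m_v$ after the sequence of directions $v$. For any accumulator, the number of individuals whose colour lies in it never decreases, and increases at every entry. Since the population is finite, the capacity is finite. The accepting sets recur by Definition 6.

Conversely, fix a positional winning strategy. It assigns a set $\Gamma_v$ and a move $m_v$ to every node $v$, and every branch meets infinitely many accepting sets. We must find a population that uses every triple of every $m_v$.

Fix $v$ and $c\in\Gamma_v$. For $n\le|v|$, let $A_n$ be the set of ancestors of $c$ at time $n$ along the path to $v$. Its complement $T_n=\Gamma_n\setminus A_n$ is mapped by $G_n$ into $T_{n+1}$. We claim that this finite accumulator has at most $L$ entries. Otherwise, two entry times $n<n'$ have the same game position and satisfy $T_n=T_{n'}$. Pathfinder can then repeat the directions between these times for ever. The resulting play follows Builder's strategy and has infinite capacity, a contradiction.

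Give each colour of $\Gamma_\varepsilon$ exactly $q^2(2q^3)^L$ individuals. At each node $v$, divide the individuals of colour $c$ as evenly as possible among the triples of $m_v$ that begin with $c$. There are at most $q^2$ such triples. It therefore suffices to show, by induction on $|v|$, that each $c\in\Gamma_v$ has at least $q^2$ individuals.

With $A_n$ as above, let $N_n$ count the individuals whose colour is in $A_n$. If there is no entry at $n$, then $N_{n+1}\ge N_n$. In any case, some colour in $A_n$ has $K\ge N_n/q$ individuals, and $K\ge q^2$ by the induction hypothesis. One of its triples leads into $A_{n+1}$, so
$$N_{n+1}\ \ge\ \lfloor K/q^2\rfloor\ \ge\ K/(2q^2)\ \ge\ N_n/(2q^3).$$
There are at most $L$ entries and $A_0$ is non-empty. Hence $N_{|v|}\ge N_0/(2q^3)^L\ge q^2$, as required. ∎

*Note 1.* The distribution at $v$ does not depend on the direction subsequently taken. This is why a single population serves all branches.

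## 7 Decidability and Complexity

Let $\mathcal K$ be a class of classical sentences without equality or function symbols. We say that a monodic sentence is *over $\mathcal K$* if the parts $\mathcal I$ and $\mathcal U$ given by Theorem 1 belong to $\mathcal K$.

**Theorem 4 (Decidability).** Suppose that $\mathcal K$ is closed under conjunction, contains all one-variable monadic sentences with constants, and has a decidable finite satisfiability problem. Then finite-domain satisfiability is decidable for monodic sentences over $\mathcal K$.

*Proof.* Let $F_t(x)$ be the conjunction of literals describing the type $t$. Condition 2 of Definition 8 asks for a finite model of
$$\Phi\ \wedge\ \bigwedge_t\exists xF_t(x)\ \wedge\ \forall x\bigvee_tF_t(x)\ \wedge\ \bigwedge_cF_{t_c}(c),\tag{1}$$
where $t$ ranges over the types in $\Gamma$. For $\Phi=\mathcal U$ and $\Phi=\mathcal I\wedge\mathcal U$, this sentence belongs to $\mathcal K$. We can therefore compute $\mathfrak C_{\mathsf P}$ and apply Theorems 1–3. ∎

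In particular, the monodic one-variable, monadic, two-variable and guarded fragments are decidable over finite domains, for each logic in Example 1. The underlying classical fragments are decidable and have the finite model property [11, 10]. In the guarded case we allow, as usual, unguarded quantification over the only free variable of a formula.

**Theorem 5 (Upper Bounds).** Consider monodic sentences of size $n$ that are one-variable, monadic, or two-variable with no constants and at most binary predicates. Their finite-domain satisfiability is in 2EXPTIME. Every finite-domain satisfiable sentence among them has a model with at most $2^{2^{2^{\mathrm{poly}(n)}}}$ individuals.

*Proof.* We first check that a satisfiable sentence (1) has a model of size $2^{\mathrm{poly}(n)}$. In the one-variable and monadic cases, only unary atoms in the variables are needed, and we identify elements satisfying the same ones.

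In the two-variable case, put $\Phi$ in Scott normal form, adding polynomially many predicates. The other conjuncts of (1) can be put in that form without new predicates. A satisfiable Scott sentence of length $\ell$ with $r$ predicates has a model of size $O(\ell2^r)$ [11]. Here $\ell$ is at most exponential and $r$ is polynomial.

Each realisation can thus be tested in doubly exponential time, by exhaustive search. There are $q=2^{\mathrm{poly}(n)}$ colours and $2^{q^3}$ possible moves, so $\mathfrak C_{\mathsf P}$ can be computed in doubly exponential time. Theorems 2 and 3 give both bounds. ∎

For arbitrary domains, related 2EXPTIME lower bounds appear in [2, 12]. We give a direct proof for finite domains, which also yields the bound on their size.

**Theorem 6 (Lower Bounds).** Consider one-variable sentences with only the connectives $\Diamond$, $\Box$ and $\Box^*$.

1. Their finite-domain satisfiability is 2EXPTIME-hard.
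2. There are such sentences of size polynomial in $n$ that are finite-domain satisfiable, but only with at least $2^{2^{2^n}}$ individuals.

Both statements also hold over serial frames.

*Proof.* (1) By [4] and padding, there is an alternating machine with a 2EXPTIME-hard language that uses at most $2^n$ cells on inputs of length $n$. We may assume that every computation reaches an accepting or rejecting state, where it then idles.

Individuals represent tape cells. Unary predicates $A_1,\dots,A_n$ give an address, and predicates $L_\sigma$ give a symbol. We use propositions $h_1,\dots,h_n$ for the head position, one proposition for each state, and a proposition $e_\tau$ for each transition $\tau$. Put $\mathit{At}(x)=\bigwedge_i(A_i(x)\leftrightarrow h_i)$.

An initial conjunct fixes the state and head position, and says that each individual carries the initial symbol at its address. The following conditions are placed under $\Box^*$.

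- Exactly one state holds, and it is not rejecting. Every individual has exactly one symbol, and $\exists x\,\mathit{At}(x)$ holds.
- Addresses are preserved in all successors, and $\forall x(\neg\mathit{At}(x)\wedge L_\sigma(x)\to\Box L_\sigma(x))$.
- If the state is $z$ and $\exists x(\mathit{At}(x)\wedge L_\sigma(x))$, then $\Diamond e_\tau$ holds for some transition $\tau$ applicable to $(z,\sigma)$ when $z$ is existential, and for all of them when $z$ is universal.
- If $\tau$ writes $\sigma'$, then $\forall x(\mathit{At}(x)\to\Box(e_\tau\to L_{\sigma'}(x)))$. In successors satisfying $e_\tau$, the state and the binary head position are updated as $\tau$ prescribes.

These conditions have polynomial size. Say that a world *represents* a configuration if its state and head position agree with that configuration, and every individual carries the symbol at its own address. The conditions provide successors representing the required next configurations, and none is rejecting. So a model yields an accepting computation tree. Conversely, such a tree gives a serial model with domain $\{0,1\}^n$.

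(2) Apply the same construction to a deterministic machine that counts on $2^n$ cells and accepts after $N\ge2^{2^n}$ steps. Add unary predicates $Z,Y$ and a proposition $b$. In every non-accepting state, require
$$\exists x(Z(x)\wedge Y(x)),\qquad\exists x(Z(x)\wedge\neg Y(x)),$$
and require both $\Diamond(e_\tau\wedge b)$ and $\Diamond(e_\tau\wedge\neg b)$ for the applicable transition $\tau$. Everywhere, require
$$\forall x\bigl(\neg(Z(x)\wedge Y(x))\to\Box(b\to\neg Z(x))\bigr),$$
$$\forall x\bigl(\neg(Z(x)\wedge\neg Y(x))\to\Box(\neg b\to\neg Z(x))\bigr).$$
In a finite domain, at each of the $N$ steps we can choose a successor in which $Z$ is at most half as large. Just before the last step, $Z$ still has at least two elements. So there are at least $2^N$ individuals.

For a model, take all binary strings $u$ as worlds, with successors $u0$ and $u1$, and let $u$ represent the configuration at time $|u|$. The individuals are pairs consisting of an address and a string $y\in\{0,1\}^N$. Make $Z$ true when $u$ is a prefix of $y$, and $Y$ true when bit $|u|+1$ of $y$ is 1. Make $b$ true when $u$ ends in 1. ∎

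Thus the fragments of Theorem 5 are 2EXPTIME-complete over finite domains for CTL, for dynamic logic with or without converse, and for common knowledge over $\mathbf K_n$.

**Corollary 1 (Finite Structures).** For the logics in Example 1, Theorems 4 and 5 also hold for satisfiability in structures with finitely many individuals *and* finitely many worlds. In particular, the logics of finite product frames for $\mathrm{CTL}\times\mathbf{S5}$ and $\mathrm{CPDL}\times\mathbf{S5}$ are decidable and 2EXPTIME-complete.

*Proof.* Fix a finite domain and an interpretation of the constants. Expanding the quantifiers turns a sentence into a propositional formula of the same logic. CTL and CPDL have the finite model property [6, 8], and the epistemic logics inherit it through their translations. A finite-domain satisfiable sentence therefore has a finite model. Products with $\mathbf{S5}$ are the one-variable fragments, with the $\mathbf{S5}$ diamond read as $\exists x$. ∎

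## 8 Conclusions

We have shown that monodic first-order CTL, dynamic logic and common knowledge remain decidable when the domain is required to be finite. For the basic first-order fragments the problem is in 2EXPTIME, and smallest domains are at most triply exponential. Both bounds are attained with one variable and a single iterated modality.

The proof does not cover arbitrary alternation of fixpoints. It relies on all individuals meeting their outstanding eventualities before a common reset, and a parity condition for each individual cannot be handled in this way. We leave open the finite-domain problem for the full µ-calculus and for the decidable monodic fragments of CTL\* in [16].
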